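\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Prob}{Prob}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mcH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title{Short proofs for making an $H$-free graph $k$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many edges must be deleted from an $H$-free graph on $n$ vertices before it can be colored with $k$ colors? Fox, Himwich, and Mani gave the upper bounds $O_r(n^2/k^{r+1})$ for $H=C_{2r+1}$ and $O_r(n^2/k^{(r-1)/(r-2)})$ for $H=K_r$. We give short, self-contained proofs of both, for all $n$ and $k$. The first comes from a random coloring and a telescoping product. The second comes from a greedy partition, and has an absolute constant. They also state a matching lower bound for odd cycles, which we prove only for triangles. For longer cycles we show that their construction cannot give more than order $n^2/k^{2r}$, and we prove that bound by an elementary argument.
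\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. For a graph $G$ and a positive integer $k$, write $h(G,k)$ for the least number of edges whose deletion leaves $G$ $k$-colorable. Equivalently, it is the least number of monochromatic edges in a coloring of the vertices with $k$ colors. Write $h(n,k,H)$ for the largest value of $h(G,k)$ among $n$-vertex graphs with no subgraph isomorphic to $H$, and similarly $h(n,k,\mcH)$ for a family $\mcH$.

For small $k$ this function is classical. Computing $h(n,1,H)$ is Tur\'an's problem, Erd\H{o}s conjectured that $h(n,2,K_3)\le n^2/25$, and Sudakov \cite{Su07} proved that $h(n,2,K_4)\le n^2/9$. Fox, Himwich, and Mani \cite{FHM} asked how it decays as $k$ grows. A uniformly random coloring gives $h(G,k)\le e(G)/k\le n^2/(2k)$, and they showed that forbidding a clique or an odd cycle improves the exponent of $k$. Our purpose is to give simpler proofs of these results. Theorems \ref{t:clique}--\ref{t:oddcycle} below are their Theorems 1.1--1.3, with explicit constants.

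We start with cliques. The constant in \cite{FHM} is $\frac53\cdot4^{r-3}$, whereas ours does not grow with $r$.

\begin{thm}\label{t:clique}
For all positive integers $n,k$ and $r\ge3$,
$$h(n,k,K_r)\le \frac{4n^2}{k^{(r-1)/(r-2)}}.$$
\end{thm}

The main results concern odd cycles. Let $\mcH_r=\{C_3,C_5,\ldots,C_{2r+1}\}$, so that a graph is $\mcH_r$-free exactly when its odd girth exceeds $2r+1$.

\begin{thm}\label{t:girth}
For all positive integers $n,k,r$,
$$h(n,k,\mcH_r)<(2r)^r\frac{n^2}{k^{r+1}}.$$
\end{thm}

\begin{thm}\label{t:oddcycle}
For all positive integers $n,k,r$,
\begin{equation}\label{e:single}
h(n,k,C_{2r+1})<(2r)^{2r}\frac{n^2}{k^{r+1}}.
\end{equation}
Moreover,
\begin{equation}\label{e:additive}
h(n,k,\mcH_r)\le h(n,k,C_{2r+1})\le h(n,k,\mcH_r)+11r^2n^{3/2}.
\end{equation}
\end{thm}

The proof of Theorem \ref{t:girth} in \cite{FHM}, which gives the constant $4(12r)^r$, has three nested stages. It finds a poorly expanding independent set by growing a ball, merges such sets into an independent set of large total degree, and then removes these larger sets one by one while solving a recurrence for the remaining density. We instead choose all the color classes at once, at random, and bound the probability that a given vertex is missed. Our argument also proves \eqref{e:single} directly. In \cite{FHM} that bound is stated for all $n\ge k$ but is deduced from \eqref{e:additive}, whose error term is small enough only when $n=\Omega_r(k^{2r+2})$.

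Our tools have a history. The random set in Lemma \ref{l:random} comes from the random partitions of metric spaces of Calinescu, Karloff, and Rabani \cite{CKR}. Their analysis by ratios of ball sizes is due to Fakcharoenphol, Rao, and Talwar \cite{FRT}, and a telescoping product of these ratios appears in Mendel and Naor \cite[Lemma 3.1]{MN}. Coloring the leftover vertices at random is an idea from \cite{FHM}. The chromatic number of graphs whose balls need few colors was studied by Kierstead, Szemer\'edi, and Trotter \cite{KST} and by Bogdanov \cite{Bo}. What we add is that the telescoping product cancels the degree of each vertex, so that no iteration is needed.

Finally, we turn to lower bounds. Theorem 1.4 of \cite{FHM} asserts that $h(n,k,\mcH_r)=\Omega_r(n^2/k^{r+1})$ when $n$ is large. For $r\ge2$ the proof given there contains a miscalculation: as we show in Section \ref{s:lower}, the graphs it uses have $h(G,k)=O_r(n^2/k^{2r})$. We neither prove nor disprove the assertion for $r\geq 2$. The following is what that approach does yield, and it is the asserted bound when $r=1$.

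\begin{thm}\label{t:lower}
Let $r,k$ be positive integers and $\ell=2r+1$. If $n\ge(4\ell k)^{\ell}$, then
$$h(n,k,\mcH_r)\ge\frac{n^2}{16(4\ell k)^{2r}}.$$
In particular, $h(n,k,K_3)=\Theta(n^2/k^2)$ in this range.
\end{thm}

\noindent{\bf Organization.} Section \ref{s:balls} contains the random coloring argument, followed by the proof of Theorem \ref{t:clique}. In Section \ref{s:odd} we deduce Theorems \ref{t:girth} and \ref{t:oddcycle} and then treat lower bounds. Section \ref{s:conclude} records what remains open.

\section{Cutting Graphs using Balls}\label{s:balls}

Let $G=(V,E)$ be a graph. We write $d(u)$ for the degree of $u$, and $e(S)$ for the number of edges in the induced subgraph $G[S]$. The \emph{ball} $B_i(u)$ and the \emph{layer} $N_i(u)$ consist of the vertices at distance at most $i$ and exactly $i$ from $u$, respectively.

\subsection{Covering edges with random sets}

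We first construct a random set which splits into pieces of small radius.

\begin{lemma}\label{l:random}
For each positive integer $i$ there is a random set $A\subset V$ such that every component of $G[A]$ lies in a ball of radius $i$, and
$$\Prob(u\in A)=\frac{|B_i(u)|}{|B_{i+1}(u)|}\qquad\text{for every }u\in V.$$
\end{lemma}

\begin{proof}
Order $V$ uniformly at random, let $f(u)$ be the first vertex of $B_{i+1}(u)$, and put
$$A=\{u: f(u)\in B_i(u)\}.$$
The formula holds because $f(u)$ is uniform in $B_{i+1}(u)$. If $u,w\in A$ are adjacent, then $f(u)\in B_i(u)\subset B_{i+1}(w)$, so $f(u)$ does not precede $f(w)$. By symmetry $f(u)=f(w)$. Thus $f$ takes a single value $v$ on each component of $G[A]$, and that component lies in $B_i(v)$.
\end{proof}

Both bounds for odd cycles are special cases of the next statement.

\begin{thm}\label{t:local}
Let $c,r,k$ be positive integers. If $G$ has $n$ vertices and every ball of radius $r$ in $G$ induces a $c$-colorable subgraph, then
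$$h(G,k)<(cr)^r\frac{n^2}{k^{r+1}}.$$
\end{thm}

\begin{proof}
Let $s=\lfloor k/(cr)\rfloor$. For each $i=1,\ldots,r$, take $s$ samples of the set in Lemma \ref{l:random}, all independent, and let $U$ be the union of these $rs$ sets. Each of them induces a $c$-colorable subgraph, so we can color $G[U]$ properly with $crs\le k$ colors. Give each vertex outside $U$ an independent, uniformly random one of the $k$ colors.

For $0<x\le1$ we have $(s+1)x(1-x)^s\le1$, as the left side is a binomial probability. Hence
$$\Prob(u\notin U)=\prod_{i=1}^r\left(1-\frac{|B_i(u)|}{|B_{i+1}(u)|}\right)^{s}
\le\prod_{i=1}^r\frac{|B_{i+1}(u)|}{(s+1)|B_i(u)|}
\le\frac{n}{(s+1)^r(d(u)+1)}.$$
Given $U$, an edge inside $U$ is never monochromatic, and any other edge is monochromatic with probability $1/k$. So the expected number of monochromatic edges is at most
\[\frac1k\sum_{u\in V}d(u)\Prob(u\notin U)\le\frac{n^2}{k(s+1)^r}<(cr)^r\frac{n^2}{k^{r+1}}.\qedhere\]
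\end{proof}

\subsection{$K_r$-Free Graphs}

For cliques it is enough to remove sparse sets of equal size, one after another. We find them by the familiar Erd\H{o}s--Szekeres device of passing to a large neighborhood.

\begin{lemma}\label{l:sparse}
Let $r\ge3$ and let $j,s$ be positive integers. Every $K_r$-free graph on $js$ vertices has a set of $s$ vertices spanning at most $j^{-1/(r-2)}s^2/2$ edges.
\end{lemma}

\begin{proof}
Put $p=j^{-1/(r-2)}$ and start with $S=V$. While some vertex of $S$ has more than $p|S|$ neighbors in $S$, replace $S$ by the set of those neighbors. After $i$ steps $G[S]$ is $K_{r-i}$-free, so there are at most $r-2$ steps. At the end, $|S|\ge p^{r-2}js=s$ and $e(S)\le p|S|^2/2$. A random $s$-subset of $S$ contains each edge of $G[S]$ with probability at most $(s/|S|)^2$, so on average it spans at most $ps^2/2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clique}]
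In a triangle-free graph every ball of radius $1$ induces a star, so the case $r=3$ follows from Theorem \ref{t:local} with $c=2$ and radius $1$. Let $r\ge4$ and $\theta=1/(r-2)\le1/2$. We may assume $n\ge k$, so that $s=\lceil n/k\rceil\le2n/k$. Add isolated vertices until there are $ks$ vertices. For $j=k,k-1,\ldots,1$, apply Lemma \ref{l:sparse} to the $js$ vertices not yet colored, and give the resulting set color $j$. The number of monochromatic edges is at most
\[\frac{s^2}{2}\sum_{j=1}^kj^{-\theta}\le\frac{s^2k^{1-\theta}}{2(1-\theta)}\le\frac{4n^2}{k^{1+\theta}}.\qedhere\]
\end{proof}

\section{Odd Cycle-Free Graphs}\label{s:odd}

\subsection{Upper bounds for odd cycles}

To apply Theorem \ref{t:local} we only have to color a ball. Every edge of a ball lies within a layer or joins consecutive layers. So if each of $N_1(v),\ldots,N_r(v)$ is $b$-colorable, then $B_r(v)$ is $2b$-colorable, using one palette for the even layers and another for the odd layers.

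\begin{proof}[Proof of Theorem \ref{t:girth}]
An edge inside $N_i(v)$ lies on a closed walk of length $2i+1$, which contains an odd cycle of at most that length. In an $\mcH_r$-free graph the layers with $i\le r$ are therefore independent. Apply Theorem \ref{t:local} with $c=2$.
\end{proof}

When only $C_{2r+1}$ is forbidden, the layers still need few colors. This was observed by Erd\H{o}s, Faudree, Rousseau, and Schelp \cite{EFRS}, and we include their argument.

\begin{lemma}\label{l:layer}
If $G$ is $C_{2r+1}$-free, $v\in V$, and $1\le i\le r$, then $G[N_i(v)]$ is $(2r-1)$-colorable.
\end{lemma}

\begin{proof}
Draw a breadth-first search tree $T$ with root $v$ in the plane, and order $N_i(v)$ from left to right. The descendants of any vertex form an interval in this order. Color each $u\in N_i(v)$ by the number of vertices on a longest increasing path of $G[N_i(v)]$ ending at $u$. This coloring is proper, so it suffices to rule out an increasing path $u_1u_2\cdots u_{2r}$.

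Given such a path, let $z$ be the lowest common ancestor of its vertices. It lies $j$ levels above them, where $1\le j\le r$. Some edge of the path joins two different branches of $T$ below $z$. As $1\le2r+1-2j\le2r-1$, this edge lies on a subpath of length $2r+1-2j$. The branches are intervals, so the ends of this subpath also lie in different branches. They are thus joined in $T$ by a path of length $2j$ whose interior avoids $N_i(v)$. The two paths form a $C_{2r+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:oddcycle}]
By Lemma \ref{l:layer}, we may take $c=4r$ in Theorem \ref{t:local}. This gives \eqref{e:single}.

The first inequality in \eqref{e:additive} is immediate. For the second we adapt the sampling argument of \cite{FHM}, so that it needs only the classical fact \cite{KoST} that a $C_4$-free graph on at most $n$ vertices has at most $n^{3/2}$ edges. Let $G$ be $C_{2r+1}$-free. While there is an odd cycle of length less than $2r+1$, choose a longest such cycle and delete one of its edges $e$. Call this cycle $C_e$. The final graph is $\mcH_r$-free, so it suffices to bound the set $F$ of deleted edges.

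Put each vertex into a set $W$ independently with probability $p=1/(2r)$, and call $e\in F$ \emph{special} if $C_e$ meets $W$ exactly in the two ends of $e$. Special edges form no $4$-cycle. Otherwise, let $e$ be the first edge of that $4$-cycle to be deleted. Replacing $e$ in $C_e$ by the other three edges gives a longer odd cycle, of length at most $2r+1$, which was present when $C_e$ was chosen. This is impossible. Each $e\in F$ is special with probability at least $p^2(1-p)^{2r-1}\ge1/(11r^2)$, and so $|F|\le11r^2n^{3/2}$.
\end{proof}

\subsection{Lower bounds for odd cycles}\label{s:lower}

The lower bound in \cite{FHM} uses the pseudorandom graphs of Alon and Kahale \cite{AK}, whose eigenvalues are estimated by the Carlitz--Uchiyama bound. We use a variant of Kopparty's triangle-free Cayley graphs \cite{Ko}, for which it is enough to count the roots of a polynomial.

\begin{lemma}\label{l:cayley}
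Let $\ell\ge3$ be odd and let $q\geq2$ be a power of $2$. There is a regular graph on $q^\ell$ vertices, of degree $q(q-1)/2$, with odd girth larger than $\ell$ and with all eigenvalues at least $-\ell q/2$.
\end{lemma}

\begin{proof}
Fix a nonzero $\FF_2$-linear map $\phi:\FF_q\to\FF_2$. Take the Cayley graph of $\FF_q^\ell$ with the $q(q-1)/2$ distinct generators
$$y\cdot(x,x^2,\ldots,x^\ell),\qquad x\ne0,\quad\phi(y)=1.$$
Suppose that at most $\ell$ generators, with repetition allowed, sum to zero. Any $\ell$ or fewer of the vectors $(x,\ldots,x^\ell)$ are linearly independent, by the Vandermonde determinant. So for each $x$, the coefficients $y$ used with $x$ sum to zero, and applying $\phi$ shows that their number is even. Thus every closed walk of length at most $\ell$ has even length.

Let $\psi(y)=(-1)^{\phi(y)}$. The characters $z\mapsto\psi(a\cdot z)$ with $a\in\FF_q^\ell$ form a basis of eigenvectors. With $P(x)=a_1x+\cdots+a_\ell x^\ell$, the eigenvalue belonging to $a$ is
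$$\sum_{x\ne0}\sum_{y\in\FF_q}\frac{1-\psi(y)}2\,\psi(yP(x))=\frac q2\Big(\#\{x\ne0:P(x)=0\}-\#\{x\ne0:P(x)=1\}\Big).$$
The polynomial $P-1$ is nonzero, so it has at most $\ell$ roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Choose a power of two $q$ with $2\ell k<q\le4\ell k$, and let $N=q^\ell\le n$ and $d=q(q-1)/2\ge\ell qk$. In the graph of Lemma \ref{l:cayley}, replace each vertex by an independent set of size $t=\lfloor n/N\rfloor$ and each edge by a complete bipartite graph. The resulting blow-up $G$ is $\mcH_r$-free and $td$-regular, has $M=tN\ge n/2$ vertices, and has all eigenvalues at least $-t\ell q/2$. Splitting the indicator vector of a vertex set $X$ into its constant part and an orthogonal part gives
$$2e(X)\ge\frac dN|X|^2-\frac{t\ell q}{2}|X|.$$
Summing over the $k$ classes of any coloring and using convexity, we get
$$2h(G,k)\ge\frac{M^2}{N}\left(\frac dk-\frac{\ell q}2\right)\ge\frac{\ell M^2}{2q^{2r}}\ge\frac{n^2}{8(4\ell k)^{2r}}.$$
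Adding $n-M$ isolated vertices completes the proof.
\end{proof}

The next observation, a standard trace computation, shows that this method cannot give a better exponent.

\begin{prop}\label{p:barrier}
Let $\Gamma$ be an $\mcH_r$-free $d$-regular graph on $N$ vertices, with $d\geq1$ and all eigenvalues at least $-Cd/k$. Then every balanced blow-up $G$ of $\Gamma$ on $n$ vertices has $h(G,k)\le C^{2r-1}n^2/(2k^{2r})$.
\end{prop}

\begin{proof}
The eigenvalues $\lambda_j$ satisfy $\sum_j\lambda_j^2=dN$. Counting closed walks of length $2r+1$ gives
$$0=\sum_j\lambda_j^{2r+1}\ge d^{2r+1}-(Cd/k)^{2r-1}dN.$$
Hence $d/N\le(C/k)^{2r-1}$, and $h(G,k)\le e(G)/k=dn^2/(2Nk)$.
\end{proof}

The graphs in the proof of \cite[Theorem 1.4]{FHM} are blow-ups of this kind with $C=2$, padded with isolated vertices. They have $N=\Theta_r(k^{2r+1})$ and $d=\Theta_r(k^2)$. The step that fails there is the estimate $dN/(2k)=\Omega_r(N^2/k^{r+1})$. Its left side has order $N^2/k^{2r}$, so it holds only for $r=1$.

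\section{Concluding Remarks}\label{s:conclude}

For $n$ large in terms of $k$, Theorems \ref{t:oddcycle} and \ref{t:lower} place $h(n,k,C_{2r+1})$ between constant multiples of $n^2/k^{2r}$ and $n^2/k^{r+1}$. The lower bound stated in \cite{FHM} should therefore be regarded as a question.

\begin{q}
Let $r\ge2$. Is $h(n,k,C_{2r+1})=\Omega_r(n^2/k^{r+1})$ when $n$ is sufficiently large in terms of $k$?
\end{q}

The question is related to cycle-complete Ramsey numbers. If $G$ has independence number $\alpha\le n/2$ and $k=\lfloor n/(2\alpha)\rfloor$, then $h(G,k)\ge n-k\alpha\ge n/2$. For $C_{2r+1}$-free $G$, inequality \eqref{e:single} then gives $n=O_r(\alpha^{1+1/r})$, which is the Ramsey bound of \cite{EFRS}. A larger exponent of $k$ in \eqref{e:single} would improve the exponent in that bound.

\begin{thebibliography}{99}

\bibitem{AK} N. Alon and N. Kahale, Approximating the independence number via the $\vartheta$-function, \emph{Math. Programming} 80 (1998), 253--264.

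\bibitem{Bo} I. I. Bogdanov, Number of vertices in graphs with locally small chromatic number and large chromatic number, arXiv:1401.8086.

\bibitem{CKR} G. Calinescu, H. Karloff, and Y. Rabani, Approximation algorithms for the $0$-extension problem, \emph{SIAM J. Comput.} 34 (2004/05), 358--372.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau, and R. H. Schelp, On cycle-complete graph Ramsey numbers, \emph{J. Graph Theory} 2 (1978), 53--64.

\bibitem{FRT} J. Fakcharoenphol, S. Rao, and K. Talwar, A tight bound on approximating arbitrary metrics by tree metrics, \emph{J. Comput. System Sci.} 69 (2004), 485--497.

\bibitem{FHM} J. Fox, Z. Himwich, and N. Mani, Making an $H$-free graph $k$-colorable, arXiv:2102.10220. All theorem numbers and comments above refer to the arXiv version.

\bibitem{KST} H. A. Kierstead, E. Szemer\'edi, and W. T. Trotter, On coloring graphs with locally small chromatic number, \emph{Combinatorica} 4 (1984), 183--185.

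\bibitem{Ko} S. Kopparty, Cayley graphs, lecture notes, Rutgers University.

\bibitem{KoST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{MN} M. Mendel and A. Naor, Ramsey partitions and proximity data structures, \emph{J. Eur. Math. Soc.} 9 (2007), 253--275; arXiv:cs/0511084.

\bibitem{Su07} B. Sudakov, Making a $K_4$-free graph bipartite, \emph{Combinatorica} 27 (2007), 509--518.

\end{thebibliography}

\end{document}
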